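\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{On K-equivalent birational maps beyond simple type}
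\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K-equivalent maps resolved by one smooth blowup on each side belong to eight types, all coming from Lie theory. We show that this rigidity fails for smooth flops of relative Picard number one. The cohomology and the singularities of every projective scheme occur in a fibre of such a flop between Calabi--Yau manifolds. The Hecke correspondence gives flops which are resolved by one blowup outside a set of arbitrarily large codimension, and whose centres are moduli spaces of bundles on any curve of genus at least two. In dimension five, the underlying cone construction joins exactly seven pairs of distinct families of Fano threefolds. They include the correspondences in degrees $4$ and $5$ predicted by Kuznetsov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We work over the complex numbers. For a vector bundle $N$, we write $\P(N)$ for the bundle of lines in $N$. A \emph{flop} is a diagram
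$$X\xrightarrow{\ f\ }Z\xleftarrow{\ f^+}X^+$$
of small birational morphisms between normal projective varieties, such that $f$ is not an isomorphism, $K_Z$ is $\Q$-Cartier, and some $f$-ample divisor has $f^+$-antiample strict transform. We call it \emph{smooth} if $X$ and $X^+$ are both smooth, and \emph{elementary} if $\rho(X/Z)=1$. A smooth flop is a K-equivalence.

D.~Li \cite{Li} proposed to classify the K-equivalences of \emph{simple type}: those for which the blowups $Bl_PX$ and $Bl_{P^+}X^+$ along suitable smooth centres are isomorphic. This problem has now been solved.

\begin{enumerate}
\item Li proved that in dimension at most $5$ there are only standard flops, twisted Mukai flops and Abuaf's flop.
\item Kanemitsu \cite{Kan} showed that the exceptional divisor is always a family of \emph{roofs}, which are certain Fano manifolds with two projective bundle structures. He found eight types of roofs.
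\item Rampazzo and N.~Zhang \cite{RZ} proved that Kanemitsu's list is complete. In particular, the varieties which are exchanged by a map of simple type are rational homogeneous.
\end{enumerate}

The interest of such a classification comes from the conjectures that K-equivalent varieties have equivalent derived categories \cite{Kaw} and isomorphic Chow motives \cite{Wang}. Homogeneous varieties have cellular decompositions and no moduli, so both conjectures become concrete problems for maps of simple type; see \cite{RZ}. One would therefore like to know whether a similar picture holds for all elementary smooth flops. Smoothness of both sides is a strong condition. Does it force the fibres to be of a Lie-theoretic nature, or at least to have algebraic cohomology? Our first theorem says that it does not restrict the Hodge structures or the singularities at all.

\begin{theorem}\label{murphy}
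Let $S$ be a nonempty projective scheme. There is an elementary smooth flop $X\to Z\leftarrow X^+$ between Calabi--Yau manifolds of Picard number two, and a scheme-theoretic fibre $F$ of $X\to Z$, with the following properties.
\begin{enumerate}
\item An open subscheme of $F$ is a vector bundle, of some rank $e$, over $S$.
\item For every $j$, the mixed Hodge structure $H^j(F,\Z)$ is the direct sum of $H^{j-2e}(S,\Z)(-e)$ and a Tate Hodge structure. Moreover $b_2(F)=1$.
\end{enumerate}
\end{theorem}

Rigidity already fails for flops which are very close to simple type. Let $SU_C(r,\Lambda)$ be the moduli space of stable bundles of rank $r$ and determinant $\Lambda$ on a smooth projective curve $C$.

\begin{theorem}\label{hecke}
Let $C$ have genus $g\ge2$, let $x\in C$, let $\Lambda$ be a line bundle of degree $d\ge1$, and put $r=2d+1$. There is an elementary smooth flop $X\to Z\leftarrow X^+$ of dimension $(r^2-1)(g-1)+r$ with the following properties.
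\begin{enumerate}
\item The reduced fibres over one point of $Z$ are $P=SU_C(r,\Lambda)$ and $P^+=SU_C(r,\Lambda(x))$.
\item The map $Bl_PX\dto Bl_{P^+}X^+$ is an isomorphism outside closed subsets of codimension at least $2g-1$.
\item $H^1(P,N_{P/X})=0$.
\end{enumerate}
\end{theorem}

Here $b_3(P)=2g$ and $P$ determines $C$, by \cite{NR}. By (3) and Kodaira's stability theorem \cite{Kod}, $P$ persists in every small deformation of $X$, so the curve cannot be removed by passing to a general deformation. By (2), the classification of \cite{RZ} does not extend to maps which are of simple type outside codimension $c$, however large $c$ is.

These flops are cones over the following objects.

\begin{definition}\label{weak}
Let $P$ and $P^+$ be smooth projective varieties of Picard number one. Let $N$ and $N^+$ be vector bundles on them of the same rank $r\ge2$, with $\det N\simeq\omega_P$ and $\det N^+\simeq\omega_{P^+}$. Assume that the tautological classes $\xi$ and $\xi^+$ of
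$$p:E=\P(N)\to P,\qquad p^+:E^+=\P(N^+)\to P^+$$
are nef and big. A \emph{weak roof} over $(P,P^+)$ is a birational map $\psi:E\dto E^+$ which is an isomorphism in codimension one, and which is not an isomorphism taking the fibres of $p$ to those of $p^+$.
\end{definition}

Roofs are the weak roofs for which $\psi$ is an isomorphism. Every weak roof gives an elementary smooth flop with $X=\P(N\oplus\cO)$, see Proposition \ref{cone}.

Write $Y_d$ for a Fano threefold of Picard number one, index two and degree $d$, and $X_d$ for one of index one and degree $d$. Kuznetsov constructed weak roofs over $(X_{22},\P^3)$ and $(X_{14},Y_3)$, and he expected many further pairs of Fano manifolds to be related in this way \cite[Introduction]{Ku1}. Theorem \ref{hecke} comes from infinitely many such pairs. In \cite[Section 4.4]{Ku2} he conjectured birational correspondences between $\P^1$-bundles over $Y_d$ and $X_{4d+2}$. In the range of dimensions studied by Li we prove:

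\begin{theorem}\label{five}
Consider a weak roof with $\dim X\le5$ such that $P$ and $P^+$ are not deformation equivalent. Up to order, $(P,P^+)$ is one of
\begin{gather*}
(\P^3,Q^3),\quad (X_{22},\P^3),\quad (Y_5,Q^3),\quad (X_{22},Q^3),\\
(X_{22},Y_5),\quad (X_{18},Y_4),\quad (X_{14},Y_3).
\end{gather*}
All seven pairs occur.
\end{theorem}

\begin{remark}
We do not prove either of the two conjectures above for general flops. Our results show which fibres a proof must be able to handle. Also, Theorem \ref{five} concerns weak roofs, not all fivefold flops.
\end{remark}

Section 2 contains the cone construction and the proofs of Theorems \ref{hecke} and \ref{murphy}. The cone construction extends the local model of \cite{Kan}. The Hecke correspondence is due to Narasimhan and Ramanan \cite{NR}, and Lee and Moon \cite{LM} used parabolic wall-crossing to study the positivity of Poincar\'e bundles. What we observe is that for $r=2d+1$ there is a single wall, which is anticanonical. Theorem \ref{murphy} uses Koll\'ar's way of producing a flop from a double cover \cite{Kol}. In Section 3 we prove Theorem \ref{five}. We find a Sarkisov link on a hyperplane section of $E$ by Takeuchi's numerical method \cite{Tak}, and then lift it to $E$.

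\section{Proofs of the main constructions}

We begin with the basic properties of a weak roof. We have $-K_E=r\xi$. Since $\xi$ is nef and big, $-K_P=c_1(N^\vee)$ is nef and numerically nonzero, so $P$ is Fano. Let $H$ and $H^+$ be the ample generators of $\Pic P$ and $\Pic P^+$; we use the same letters for their pullbacks. The map $\psi$ identifies the torsion-free groups $\Pic E$ and $\Pic E^+$ and preserves the canonical class, so $\xi=\xi^+$. By the base point free theorem, $E$ and $E^+$ both map birationally onto
$$\overline E=\Proj R,\qquad R=\bigoplus_{k\ge0}H^0(E,k\xi).$$

\begin{lemma}\label{basic}
We have $H+H^+=a\xi$ for some integer $a$. The morphisms $E\to\overline E$ and $E^+\to\overline E$ contract no divisor.
\end{lemma}

\begin{proof}
If $\psi$ is an isomorphism, then $H$ and $H^+$ span the nef cone, and $\xi$ lies in its interior because it is nef and big. Otherwise the ample cones of $E$ and $E^+$ are disjoint, and their closures contain $H,\xi$ and $H^+,\xi$ respectively. In both cases $H$ and $H^+$ lie on opposite sides of the line spanned by $\xi$. Both $(\xi,H)$ and $(\xi,H^+)$ are bases of $\Pic E$, which gives the first assertion.

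A curve $\Gamma\subset E$ with $\xi\cdot\Gamma=0$ has $H\cdot\Gamma>0$, hence $H^+\cdot\Gamma<0$. A multiple of $H^+$ is base point free on $E^+$. So $\Gamma$ lies in the locus where $\psi$ is not an isomorphism, which has codimension at least two. The same argument applies to $E^+$.
\end{proof}

\begin{proposition}\label{cone}
A weak roof induces an elementary smooth flop between $X=\P(N\oplus\cO)$ and $X^+=\P(N^+\oplus\cO)$. The zero sections $P$ and $P^+$, with normal bundles $N$ and $N^+$, are the reduced fibres over one point. If $\psi$ is an isomorphism outside codimension $c$, then so is $Bl_PX\dto Bl_{P^+}X^+$.
\end{proposition}

\begin{proof}
We have $Bl_PX=\P_E(\cO(-\xi)\oplus\cO)$, and $X\setminus P$ is the total space of $\cO_E(\xi)$. So $\psi$ induces a map $X\dto X^+$ which is an isomorphism in codimension one, and the last assertion follows.

Let $\eta$ be the tautological class of $X$. It is semiample, its section ring is a polynomial ring $R[s]$, and $-K_X=(r+1)\eta$. Thus $X$ and $X^+$ map birationally and crepantly onto the cone $Z=\Proj R[s]$. The preimage of the vertex in $X$ is $P$. Every contracted curve outside $P$ lies over a curve contracted by $E\to\overline E$. Hence $X\to Z$ is small by Lemma \ref{basic}, and so is $X^+\to Z$. Finally $\rho(X)=2$, the class $H$ is ample over $Z$, and its strict transform $a\eta-H^+$ is antiample over $Z$.
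\end{proof}

We now construct weak roofs from curves. Keep the notation of Theorem \ref{hecke}. Both $d$ and $d+1$ are prime to $r$. So $P=SU_C(r,\Lambda)$ and $P^+=SU_C(r,\Lambda(x))$ are smooth projective varieties of dimension $(r^2-1)(g-1)$, and they carry Poincar\'e bundles $\cV$ and $\cW$. By \cite{Ram}, $\Pic P=\Z H$ and $-K_P=2H$.

A \emph{Hecke pair} is an inclusion $V\subset W$ of bundles of rank $r$, with $\det V\simeq\Lambda$ and $W/V\simeq\CC_x$. It is determined by $V$ and the line $\ker(V_x\to W_x)$, and also by $W$ and the hyperplane $\operatorname{im}(V_x\to W_x)$. Thus $E=\P(\cV_x)$ parametrizes the pairs with $V$ stable, and $E^+=\P(\cW_x^\vee)$ those with $W$ stable. Elementary modification in families identifies the open subschemes where both bundles are stable. Call this common open set $E^\circ$.

For a coherent sheaf $G$ on $C$ put
$$\delta(G)=\rk G-2\deg G .$$
This is additive, and $\delta(V)=1$, $\delta(W)=-1$. A subbundle $W'\subset W$ corresponds to the subbundle $V'=W'\cap V$ of $V$, and
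\begin{equation}\label{eps}
\delta(V')=\delta(W')+2\varepsilon,\qquad \varepsilon=\operatorname{length}(W'/V')\in\{0,1\}.
\end{equation}
Since $\delta$ takes integer values, slope stability takes the following form, where $V'$ and $W'$ run over the proper nonzero subbundles:
\begin{equation}\label{stab}
V\text{ is stable}\iff\delta(V')\ge1,\qquad W\text{ is stable}\iff\delta(W')\ge0 .
\end{equation}

Choose a line bundle $L$ with $L^{r}\simeq\Lambda^2(x)$. The rule
\begin{equation}\label{dual}
(V\subset W)\longmapsto(W^\vee\otimes L\subset V^\vee\otimes L)
\end{equation}
gives compatible isomorphisms $P^+\simeq P$ and $E^+\simeq E$ which preserve $E^\circ$. So each statement about $E$ has a counterpart for $E^+$.

\begin{lemma}\label{codim}
The complement of $E^\circ$ has codimension at least $2g-1$ in $E$ and in $E^+$.
\end{lemma}

\begin{proof}
Suppose that $V$ is stable and $W$ is not. By \eqref{eps} and \eqref{stab}, some proper subbundle has $\varepsilon=1$ and $\delta(V')=1$. Then $Q=V/V'$ has rank $2k$ and degree $k$ for some $1\le k\le d$, and the line which defines $W$ lies in $V'_x$. Put $r'=r-2k$. By Riemann--Roch,
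\begin{equation}\label{chi}
\chi(Q,V')=-k-2kr'(g-1),\qquad \chi(V',Q)=k-2kr'(g-1).
\end{equation}
Tensoring by $\Pic^0C$ acts transitively on determinants, so we may compute the codimension without fixing the determinant. The stack of bundles $V$ with a line in $V_x$ has dimension $r^2(g-1)+r-1$. The stack of sequences $0\to V'\to V\to Q\to0$ of the above type, with a line in $V'_x$, is representable over it and has dimension
$$(r'^2+4k^2)(g-1)-\chi(Q,V')+r'-1.$$
The difference is $2kr'(g-1)+k\ge 2g-1$.
\end{proof}

\begin{lemma}\label{line}
The Poincar\'e bundle can be chosen so that $N=\cV_x$ satisfies $\det N\simeq\omega_P$. With this choice $\xi$ is nef and big. Moreover $E^\circ\ne E$.
\end{lemma}

\begin{proof}
Choose stable bundles $V'$ of rank $r-2$ and degree $d-1$, and $Q$ of rank $2$ and degree $1$, with $\det V'\otimes\det Q\simeq\Lambda$. All nonzero subsheaves of $V'$, and all proper nonzero subsheaves of $Q$, have $\delta\ge1$. So in an extension of $Q$ by $V'$, a nonzero subsheaf with $\delta\le0$ must map isomorphically to $Q$. By \eqref{stab}, every nonsplit extension is stable.

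By \eqref{chi} we can choose a line $\ell\subset\P(\Ext^1(Q,V'))$. The universal extension
$$0\to V'\boxtimes\cO_\ell\to\mathcal A\to Q\boxtimes\cO_\ell(-1)\to0$$
defines a morphism $\ell\to P$. The pullback of $T_P$ is the first direct image of the sheaf of traceless endomorphisms of $\mathcal A$. Hence
$$-K_P\cdot\ell=\chi(V',Q)-\chi(Q,V')=2,$$
and $H\cdot\ell=1$. After twisting $\cV$ by a multiple of $H$, we may assume that it pulls back to $\mathcal A$. Then $\det N$ has degree $-2$ on $\ell$, so $\det N\simeq\omega_P$. A fixed line in $V'_x$ lifts $\ell$ to $E$, with $\xi\cdot\ell=0$. Along this lift $\delta(W')=-1$, so the lift does not meet $E^\circ$.

Regard a Hecke pair as the parabolic bundle $W$ with the flag $W_x\supset\operatorname{im}V_x$ and the weights $0<\frac12$. The parabolic degree of a subbundle $W'$ is
$$\deg W'+\tfrac12(\rk W'-\varepsilon)=\rk W'-\tfrac12(\delta(V')-\varepsilon),$$
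and $W$ has parabolic slope $1$. By \eqref{eps} and \eqref{stab}, all pairs in $E$ are semistable and those in $E^\circ$ are stable. We obtain a morphism from $E$ to the projective moduli space of semistable parabolic bundles \cite{MS}. It is injective on $E^\circ$. It is constant on $\ell$, because the pairs on $\ell$ are extensions of the same two semistable parabolic bundles of slope $1$. So the pullback $A$ of an ample class is nef and big, and $A\cdot\ell=0=\xi\cdot\ell$. Since $\rho(E)=2$, the class $A$ is a nonzero multiple of $\xi$. Restriction to a fibre of $p$ shows that the multiple is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
Normalize $N^+=\cW_x^\vee$ so that it corresponds to $N$ under \eqref{dual}. Let $\psi:E\dto E^+$ be the identity on $E^\circ$. Suppose that $\psi$ is a morphism. The pullback of $\cW$ and the elementary modification of $\cV$ are two vector bundles on $C\times E$. Over $E^\circ$ they agree up to a line bundle from $E$, so they agree everywhere by Lemma \ref{codim}. Then $W$ is stable at each point of $E$, contrary to Lemma \ref{line}. Thus $\psi$ is not an isomorphism, and by the two lemmas it is a weak roof. Proposition \ref{cone} gives (1) and (2).

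For (3), let $\cV^+\subset\cW$ be the tautological subsheaf on $C\times E^+$, and let $\mathcal H\subset\cW_x$ be the tautological hyperplane. There is an exact sequence
$$0\to\cO(\xi)\to\cV_x^+\to\mathcal H\to0 .$$
On $E^\circ$, the bundle $p^*N$ is a twist of $\cV_x^+$ by a line bundle, and its subbundle $\cO(-\xi)$ corresponds to the kernel in this sequence. So $p^*N\simeq\cV_x^+(-2\xi)$ on $E^\circ$. On a fibre $\P^{r-1}$ of $p^+$, the latter bundle is an extension of $\Omega^1(-1)$ by $\cO(-1)$. Both have no cohomology, because $r\ge3$. The complements of $E^\circ$ have codimension at least $3$, so
$$H^1(P,N)=H^1(E^\circ,p^*N)=H^1(E^+,\cV_x^+(-2\xi))=0.$$
\end{proof}

We turn to Theorem \ref{murphy}. The difficulty is to keep both sides of the flop smooth. The next lemma, which is the argument of \cite[Section 2]{Kol}, makes the second side isomorphic to the first.

\begin{lemma}\label{double}
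Let $\pi:X\to B$ be a generically finite morphism of degree two between smooth projective varieties. Assume that $\pi$ is not finite and contracts no divisor. Let $X\xrightarrow{f}Z\to B$ be its Stein factorization, and let $\sigma$ be the covering involution of $Z$. Then $f$ and $f^+=\sigma\circ f$ form a smooth flop, with $X^+=X$.
\end{lemma}

\begin{proof}
The normal double cover $Z$ is locally given by $w^2=h$, with $h$ a function on $B$. So it is Gorenstein. The morphism $f$ is small. Let $A$ be an $f$-ample divisor and put $D=f_*A$. Then $D+\sigma D$ is the pullback of a divisor on $B$, hence is Cartier. The strict transform of $D$ with respect to $f^+$ is $f^*(D+\sigma D)-A$, which is $f^+$-antiample.
\end{proof}

Let $V$ now be a vector space of dimension $m\ge5$, let $G=\Gr(2,V)$, and let $\mathcal U$ be the tautological subbundle. Put
$$T=(\Lambda^2V^\vee)^{\oplus(m-3)}\oplus S^2(\Lambda^2V^\vee),$$
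$$\mathcal K=\ker\big(T\otimes\cO_G\twoheadrightarrow\cO(1)^{\oplus(m-3)}\oplus\cO(2)\big).$$
An element $t\in T$ consists of $m-3$ linear forms and one quadric in the Pl\"ucker coordinates. Let $F_t\subset G$ be their zero scheme. It is nonempty and connected, since $m-2<\dim G$. The subbundle $\cN=\mathcal U\oplus\mathcal K\oplus\cO$ of the trivial bundle with fibre $V\oplus T\oplus\CC$ defines a morphism
$$\Pi:\P(\cN)\to\P(V\oplus T\oplus\CC).$$
Both sides have dimension $m+\dim T$. Since $\det\cN=\cO(-m)=\omega_G$, the canonical bundle of $\P(\cN)$ is $\Pi^*\cO(-\nu)$, where $\nu=\rk\cN>4$.

\begin{lemma}\label{ordertwo}
The morphism $\Pi$ is generically finite of degree two. The union of its positive-dimensional fibres has codimension at least two.
\end{lemma}

\begin{proof}
We work with points $(U,v,t,s)$ of the total space of $\cN$. The locus $v=0$ has codimension two. Fix $U$ and $0\ne v\in U$. The planes containing $v$ form a linear subspace $\P(V/v)\simeq\P^{m-2}$ of the Pl\"ucker space, and the fibre of $\Pi$ through our point is $\P(V/v)\cap F_t$. As $t$ runs over the fibre of $\mathcal K$ at $U$, its restriction to $\P(V/v)$ runs over all systems of $m-3$ linear forms and one quadric which vanish at $U$. In general the linear forms cut out a line, which the quadric meets in two points. The fibre is infinite only if the linear forms are dependent, or if the quadric contains their line. Each of these conditions has codimension two.
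\end{proof}

\begin{proof}[Proof of Theorem \ref{murphy}]
Embed $S$ in some $\P^n$, $n\ge1$, so that it is cut out by quadrics. Embed $\P^n$ diagonally in $\P^n\times\P^n$, which is a linear section of $\Gr(2,V_0)$ for $V_0=\CC^{n+1}\oplus\CC^{n+1}$. The diagonal and the quadrics are given by bilinear equations. So $S$ is the zero scheme in $\Gr(2,V_0)$ of nonzero forms $\omega_1,\dots,\omega_k\in\Lambda^2V_0^\vee$. Put $V=V_0\oplus V_1$ with $V_1\neq0$ and $m=\dim V\ge k+3$. Pull the forms back to $V$, and take
$$t=(\omega_1,\dots,\omega_k,0,\dots,0)\in T,\qquad F=F_t .$$

The scheme $F$ contains the Schubert variety $\Sigma=\{U:U\cap V_1\ne0\}$. The complement $G\setminus\Sigma$ is a vector bundle of rank $e=2\dim V_1$ over $\Gr(2,V_0)$, and $F\setminus\Sigma$ is its restriction to $S$. This proves (1). The restriction $H^*(G,\Z)\to H^*(\Sigma,\Z)$ is a split surjection of Tate Hodge structures, and it factors through $H^*(F,\Z)$. Therefore
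$$H^j(F,\Z)\simeq H^j_c(F\setminus\Sigma,\Z)\oplus H^j(\Sigma,\Z)\simeq H^{j-2e}(S,\Z)(-e)\oplus H^j(\Sigma,\Z).$$
This proves (2), since $e\ge2$ and $b_2(\Sigma)=1$.

It remains to put $F$ in a flop. It is the fibre of $\Pi$ over $b=[0:t:0]$. Let $B$ be a general hypersurface of degree $\nu$ through $b$, and let $X=\Pi^{-1}(B)$. By Bertini's theorem, $B$ and $X\setminus F$ are smooth. At each point of $F$, the image of $d\Pi$ contains the direction of the summand $\CC$, to which $B$ is transversal. So $X$ is smooth. By adjunction $\omega_X\simeq\cO_X$, and Kawamata--Viehweg vanishing gives $H^j(X,\cO_X)=0$ for $0<j<\dim X$.

The fibres of $\Pi$ have dimension at most $\dim G$. By Sommese's Lefschetz theorem \cite{Som}, the map $H^j(\P(\cN),\Q)\to H^j(X,\Q)$ is bijective for $j<\dim\P(\cN)-\dim G-1=\nu-2$. Hence $X$ is connected and $\rho(X)=2$.

Each component of the union of the positive-dimensional fibres of $\Pi$ either meets $X$ properly, or lies in $F$, whose codimension is at least $\nu-1$. So by Lemma \ref{ordertwo}, $\pi=\Pi|_X$ satisfies the hypotheses of Lemma \ref{double}. We obtain a smooth flop, which is elementary because $\rho(X)=2$.

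Finally we check that $F$, with its scheme structure, is a fibre over $Z$. Near $b$ write $\Pi_*\cO=\cO[w]/(w^2-h)$. The fibres of $\Pi$ over $\P(T\oplus\CC)$ are connected, so $h$ vanishes on this subspace. Hence $w$ vanishes on the reduced variety $\P(\mathcal K\oplus\cO)$, and thus on its subscheme $F$. Since $R^1\Pi_*\cO(-X)=R^1\Pi_*\omega_{\P(\cN)}=0$, the sheaf $\pi_*\cO_X$ is generated by $1$ and $w$ near $b$. So the fibre of $X\to Z$ over the point above $b$ is $F\cap\{w=0\}=F$.
\end{proof}

\section{Weak roofs when $\dim X\le5$}

If $\dim P\le2$, then $P$ and $P^+$ are projective spaces of the same dimension. So for Theorem \ref{five} we may assume that $r=2$ and that $P$, $P^+$ are Fano threefolds of Picard number one. We use the following known facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item The index $i$ and the degree $d=H^3$ determine the deformation type of $P$, and $id\le22$. The Hodge number $h^{1,2}$ is $0$ for $\P^3$ and $Q^3$; it is $21,10,5,2,0$ for $Y_1,\dots,Y_5$; and it is $52,30,20,14,10,7,5,3,2,0$ for $X_2,X_4,\dots,X_{18},X_{22}$. The intermediate Jacobian of $X_{18}$ is the Jacobian of a smooth curve of genus two.
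\item A rank two bundle on $Y_2$ with weak Fano projectivization is a direct sum of line bundles.
\item Globally generated rank two bundles with $c_1=-K$ and $c_2\cdot H=c$ exist on $Y_5$ and on $X_{18}$ for $c=7$, and on $X_{22}$ for $c=7,8,9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Section 12.2]{IP}. Statements (2) and (3) are part of the classification of Fukuoka, Hara and Ishikawa \cite{FHI1,FHI2}.
\end{proof}

Let $N$ be a rank two bundle on $P$ with $\det N=\omega_P$, and put $c=c_2(N)\cdot H$. On $\Pic E$ consider the form $q(A,A')=\xi^2\cdot A\cdot A'$. The relation $\xi^2=iH\xi-c_2(N)$ gives
\begin{equation}\label{form}
q(H,H)=id,\quad u:=q(H,\xi)=i^2d-c,\quad v:=q(\xi,\xi)=i^3d-2ic .
\end{equation}
Therefore
\begin{equation}\label{disc}
q(A,\xi)^2-v\,q(A,A)=y^2c^2\qquad\text{for }A=z\xi-yH .
\end{equation}

\begin{proposition}\label{necessary}
If $P$ and $P^+$ are not deformation equivalent, then up to order the invariants of a weak roof over $(P,P^+)$ are given by one of the following rows.
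$$\begin{array}{c|cc|ccccc}
&P&P^+&c&v&u&u^+&a\\ \hline
1&\P^3&Q^3&5&24&11&13&1\\
2&X_{22}&\P^3&7&8&15&9&3\\
3&Y_5&Q^3&7&12&13&11&2\\
4&X_{22}&Q^3&8&6&14&10&4\\
5&X_{22}&Y_5&9&4&13&11&6\\
6&X_{18}&Y_4&7&4&11&9&5\\
7&X_{14}&Y_3&5&4&9&7&4
\end{array}$$
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $E$ and $E^+$ are isomorphic over the complement of a subset of $\overline E$ of dimension at most one. Two general hyperplane sections of $\overline E$ avoid this subset, so $\psi$ preserves $q$. Since $N^\vee$ and $(N^+)^\vee$ are nef, we have $c,c^+\ge0$. Thus \eqref{disc} gives $c=c^+$. Also $v=v^+$ and $u+u^+=av$.

Let $U$ be a common open subset of $E$ and $E^+$ with complements of codimension at least two. Then $H^3(P,\Q)=H^3(E,\Q)=W_3H^3(U,\Q)$, and likewise for $P^+$. So $h^{1,2}(P)=h^{1,2}(P^+)$. By Lemma \ref{facts}(1) this leaves nine pairs: the seven in the table, $(\P^3,Y_5)$ and $(X_{10},Y_2)$. In each of them $i\ne i^+$, so the equation $v=v^+$ determines $c$. This gives the table.

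For $(\P^3,Y_5)$ we get $c=6$, $v=16$ and $u+u^+=24$, so $a$ is not an integer. For $(X_{10},Y_2)$ we get $c=3$. But by Lemma \ref{facts}(2) the dual bundle on $Y_2$ is $\cO\oplus\cO(2)$ or $\cO(1)^{\oplus2}$, for which $c=0$ or $2$.
\end{proof}

Row 1 is the roof of Abuaf's flop \cite{Li}, and row 7 is constructed in \cite{Ku1}. We treat rows 2--6 together, although row 2 is also due to Kuznetsov.

\begin{proposition}\label{exist}
Let $P$ and $c$ be as in one of the rows 2--6. Let $N$ be any rank two bundle on $P$ such that $N^\vee$ is globally generated, $\det N=\omega_P$ and $c_2(N)\cdot H=c$. Then $(P,N)$ extends to a weak roof, with $P^+$ as in that row.
\end{proposition}

Until the end of the proof, $i^+$, $d^+$, $u^+$ and $a$ denote the numbers given by the row, and we \emph{define} $H^+=a\xi-H$. Put $w=i^+d^+$. Inspection of the five rows gives
\begin{equation}\label{numbers}
\begin{gathered}
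q(H^+,H^+)=w\ge4,\qquad q(H^+,\xi)=u^+=i^+w-c,\qquad i^+\ge2,\\
c\ge7,\qquad 0<v\le12,\qquad v/\gcd(u,v)\ge3,\qquad w+2u^++v\ge30 .
\end{gathered}
\end{equation}
The classes $iH-\xi$ and $i^+H^+-\xi$ are primitive and $q$-isotropic. Their products with $\xi$ are $ic$ and $i^+c$. So they span the closed positive cone of $q$ which contains $\xi$. As $v>0$, the class $\xi$ is big, and it defines a birational morphism $E\to\overline E$ onto a normal variety.

\begin{lemma}\label{small}
The morphism $E\to\overline E$ contracts no divisor.
\end{lemma}

\begin{proof}
A contracted prime divisor $G=z\xi-yH$ satisfies $q(G,\xi)=0$, that is, $zv=yu$. So $|y|\ge3$ by \eqref{numbers}, and $q(G,G)<0$ by \eqref{disc}. Two general members of $|\xi|$ meet in a smooth surface with trivial canonical class. On it $G$ cuts out a reduced curve of negative self-intersection. Some component $\ell$ of this curve has $0>G\cdot\ell\ge\ell^2\ge-2$. But $\xi\cdot\ell=0$, so $G\cdot\ell$ is divisible by $y$. This is a contradiction.
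\end{proof}

Let $E^+\to\overline E$ be the flop of $E\to\overline E$, which exists by \cite{BCHM}; if $\xi$ is ample, put $E^+=E$. At this point we only know that $E^+$ is terminal and $\Q$-factorial of Picard number two, and that $-K_{E^+}=2\xi$ with $\xi$ Cartier and base point free. The nef cone of $E^+$ has one boundary ray on the side of $\xi$ opposite to $H$. It defines a $K$-negative extremal contraction
$$p^+:E^+\to P^+ .$$

Let $D\subset E$, $\overline D\subset\overline E$ and $D^+\subset E^+$ be corresponding general members of $|\xi|$. On a normal projective variety of dimension at least four, restriction to a general member of an ample base point free system is an isomorphism on class groups \cite{RS}. With Lemma \ref{small} this gives $\Pic D=\Z\xi\oplus\Z H$. The threefold $D^+$ is equal to $D$ or is the flop of $D\to\overline D$. So it is smooth by \cite{Kol}. It has the same Picard group, $-K_{D^+}=\xi$, and $q(A,A')=\xi\cdot A\cdot A'$ on $D^+$.

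\begin{lemma}\label{link}
The image $P'=p^+(D^+)$ is a smooth Fano threefold of Picard number one, index $i^+$ and degree $d^+$. The morphism $D^+\to P'$ is the blowup of a smooth elliptic curve $C'$. If $p^+$ is birational, then it has no fibre of dimension one.
\end{lemma}

\begin{proof}
Suppose that $p^+$ is birational and that $\Gamma$ is an irreducible curve in a fibre of dimension one. From $R^1p^+_*\omega_{E^+}=0$ we get $H^1(\Gamma,\omega_{E^+}|_\Gamma)=0$, so $K_{E^+}\cdot\Gamma\ge-1$. This is impossible, as $K_{E^+}\cdot\Gamma=-2\xi\cdot\Gamma\le-2$. The last assertion follows.

By relative vanishing, $R^1p^+_*\cO(-\xi)=0$. Hence $p^+_*\cO_{D^+}=\cO_{P'}$. We claim that $D^+\to P'$ contracts a curve. Otherwise all fibres of $p^+$ have dimension at most one. Then $p^+$ is not birational, so $D^+\simeq P'=P^+$, which is absurd because $\rho(P^+)=1$. Thus $D^+\to P'$ is a $K$-negative extremal contraction, given by a class on the side of $\xi$ opposite to $H$.

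We go through Mori's list of such contractions \cite{Mori}. Note first that a nef class $H^++j\xi$ on $D^+$, with $j\in\Z$, lies in the positive cone of $q$. So $j\ge-1/i^+$, and therefore $j\ge0$.

\emph{A divisor $A$ is contracted to a point.} Then $q(A,A)=-2$ and $q(A,\xi)\in\{1,2,4\}$. The left side of \eqref{disc} is positive and at most $40<c^2$, which is impossible.

\emph{A del Pezzo fibration.} The class $A$ of a fibre is isotropic, so it is a positive multiple of $i^+H^+-\xi$. The degree of the fibre is $q(A,\xi)\ge i^+c\ge14$, which is impossible.

\emph{A conic bundle over $\P^2$.} The pullback $A$ of a line has $q(A,A)=2$ and $0\le q(A,\xi)=12-\deg\Delta$, where $\Delta$ is the discriminant. By \eqref{disc}, $y^2c^2<144$, so $y=1$. Then $A=H^++j\xi$ with $j\ge0$, and $q(A,A)\ge w\ge4$. This is impossible too.

So $D^+\to P'$ is the blowup of a smooth curve $C'$, of genus $g'$, in a smooth threefold of Picard number one. This threefold is Fano because $-K_{D^+}$ is big. Let $A$, $i'$ and $d'$ be its ample generator, index and degree. As $(\xi,A)$ is a basis of $\Pic D^+$, we have $A=H^++j\xi$ with $j\ge0$. Since $q(A,A)=i'd'\le22$, the last inequality in \eqref{numbers} forces $j=0$. Thus $i'd'=w$.

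For $w=4,6,8,10$, the largest index of a Fano threefold of Picard number one with $i'd'=w$ is $4,3,2,2$. So $i'\le i^+$. From $i'w-\deg C'=q(A,\xi)=i^+w-c$ we get $\deg C'=c+(i'-i^+)w$. The exceptional divisor has class $i'H^+-\xi$, so
$$2g'-2=q(i'H^+-\xi,\,i'H^+-\xi)=(i'-i^+)(\deg C'+c).$$
If $i'<i^+$, the right side is less than $-2$. Hence $i'=i^+$, $d'=d^+$ and $g'=1$.
\end{proof}

The hyperplane section does not tell us whether $p^+$ is a fibration or contracts a divisor to $C'$. We decide this by Hodge theory.

\begin{lemma}\label{fibre}
The contraction $p^+$ is not birational.
\end{lemma}

\begin{proof}
Suppose that it is. Its exceptional locus meets the general member $D^+$ in a surface, so it is a prime divisor $G$. By Lemma \ref{link}, $p^+(G)$ has dimension at most one and contains $C'$. So $p^+(G)=C'$, and $G\cap D^+$ is the exceptional divisor of $D^+\to P'$.

Choose a common open subset $U$ of $E$ and $E^+$, with complements of codimension at least two, such that $G\cap U$ is smooth. As $D$ is general, it is transversal to $G\cap U$, and $D\cap U$ has complements of dimension at most one in $D$ and in $D^+$. Every $3$-cycle can be moved off these complements. So restriction to $D\cap U$ identifies
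$$H^3(D,\Z)/\text{torsion}\quad\text{and}\quad H^3(D^+,\Z)/\text{torsion},$$
together with their Hodge structures and intersection forms.

The composite of pullback and the Gysin map
$$H^1(C',\Q)(-1)\to H^1(G\cap U,\Q)(-1)\to H^3(U,\Q)$$
has its image in $W_3H^3(U,\Q)=H^3(P,\Q)$. Restrict it to $D\cap U$. We find that the unimodular summand $H^1(C',\Z)(-1)$ of $H^3(D^+,\Z)$ lies in the unimodular summand $H^3(P,\Z)$ of $H^3(D,\Z)$; here we use that $D\to P$ is birational. Thus the principally polarized intermediate Jacobian of $P$ has the elliptic curve $C'$ as a factor. By Lemma \ref{facts}(1), this Jacobian is zero or is the Jacobian of a smooth curve of genus two, which is indecomposable. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemmas \ref{link} and \ref{fibre}, $P^+=P'$, and $\xi$ has degree one on a general fibre of $p^+$. A prime divisor of $E^+$ which does not dominate $P^+$ is trivial on the contracted ray, so a multiple of it is the pullback of a divisor. Hence subsets of codimension two in $P^+$ have preimages of codimension at least two, and $\mathcal E=p^+_*\cO(\xi)$ is reflexive. Since $R^1p^+_*\cO=0$, restriction to $D^+$ gives an exact sequence
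$$0\to\cO_{P^+}\to\mathcal E\to\mathcal I_{C'}\otimes\omega_{P^+}^{-1}\to0 .$$
It does not split, because $\mathcal I_{C'}$ is not reflexive. As $H^1(\omega_{P^+})=H^2(\omega_{P^+})=0$, its class is a nonzero section of
$$\mathcal Ext^1(\mathcal I_{C'},\omega_{P^+})\simeq\omega_{C'}\simeq\cO_{C'} .$$
This section vanishes nowhere, so $\mathcal E$ is locally free by Serre's criterion.

Put $N^+=\mathcal E^\vee$, so that $\det N^+=\omega_{P^+}$. Since $\xi$ is base point free and $p^+$-ample, it defines a finite morphism $E^+\to\P(N^+)$. This morphism is birational, hence is an isomorphism. The classes $H$ and $H^+$ are not proportional, so $E\dto E^+$ is a weak roof.
\end{proof}

Theorem \ref{five} follows from Proposition \ref{necessary}, the known rows 1 and 7, Lemma \ref{facts}(3) and Proposition \ref{exist}.

\begin{remark}
In rows 5 and 6 the bundle $\mathcal E(-1)$ on $Y_d$ has $c_1=0$ and $c_2\cdot H^+=d-1$. Twisting the last exact sequence gives $H^1(\mathcal E(-2))=0$. Also $H^0(\mathcal E(-1))=0$, because $\xi-H^+$ lies outside the effective cone of $E^+$, which is spanned by $H$ and $H^+$. So $\mathcal E(-1)$ is an instanton bundle of charge $d-1$. In the notation of \cite[Section 4.4]{Ku2}, these rows give correspondences with $(d,k,t)=(5,4,2)$, the values expected there, and $(d,k,t)=(4,3,1)$. We obtain them for globally generated bundles, and we do not claim the isomorphism of entire moduli spaces conjectured in \cite{Ku2}. By Proposition \ref{necessary}, for $d=1,2$ no such correspondence is a weak roof.
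\end{remark}

\end{document}
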